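\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\Mset}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\om}[1]{\omega^{(#1)}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Case}[2]{\medskip\par\noindent{\it Case #1:\/ #2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Br}{Br}

\title{On the Spectral Hierarchy\\ for Trees and Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvind, Fuhlbrück, Köbler, and Verbitsky extended Fürer's spectral invariants to a hierarchy and proved that Fürer's weak invariant identifies the random graph $G(n,1/2)$ with high probability. We treat all edge probabilities. For every $p$, including the critical window, we find the least level of the hierarchy that identifies $G(n,p)$, up to an absolute additive constant. For $p=c/n$ it is $\log_4\ln n+O(1)$. Moreover, each level $r$ from the weak invariant upward has a sharp identification threshold at $np=(1+o(1))\ln n/k$, where $k$ is an integer of order $4^r$. For the weak invariant, $6\le k\le45$. We also show that the hierarchy is strict on trees of bounded degree, and that $\log_4n+O(1)$ levels are necessary and sufficient to identify all $n$-vertex trees.
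\end{abstract}

\section{Introduction}

A graph invariant $\mathcal I$ \emph{identifies} a graph $G$ if every graph $H$ with $\mathcal I(H)=\mathcal I(G)$ is isomorphic to $G$. It is not known whether the spectrum identifies almost all graphs \cite{vDH}. Fürer \cite{Fur} added to the spectrum the angles between the standard basis vectors and their projections onto the eigenspaces, obtaining his \emph{weak} and \emph{strong spectral invariants}. Arvind, Fuhlbrück, Köbler, and Verbitsky \cite{AFKV} placed them in a hierarchy
$$
\om0,\ \om{1/2},\ \om1,\ \om2,\ \ldots
$$
of invariants definable by walk counts. Level $0$ consists of the classical eigenvalues and angles, and levels $1/2$ and $1$ are Fürer's invariants. Building on \cite{LS,OT}, they proved that $\om{1/2}$ identifies $G(n,1/2)$ \emph{with high probability (whp)}, that is, with probability $1-o(1)$. They also separated the levels up to the fourth, partly by computer.

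Both results have since been strengthened. Xiang \cite{Xia} proved that $G(n,1/2)$ is whp identified by its generalized spectrum, which is weaker than $\om{1/2}$. Gai, Du, Zhang, Maron, and Wang \cite{Gai} separated all levels using Fürer graphs, for which a linear number of levels can be necessary.

Sparse graphs behave differently. Schwenk \cite{Sch} showed, by exchanging pendant trees, that almost no tree is identified by its spectrum, and Cvetković \cite{Cve} extended this to $\om0$. With the same method, Van de Berg and Van Werde \cite{VV} showed that the giant component of $G(n,p)$ whp has a cospectral mate if $1+\varepsilon\le np\le\frac18\ln n$. They ask whether pendant trees are the only obstruction and whether the transition is sharp. The two-dimensional Weisfeiler-Leman algorithm, which is stronger than the whole hierarchy, whp identifies $G(n,p)$ at every density \cite{AKM,VZ}.

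We determine how much of the hierarchy is needed at each density. Let $\ell(G)$ be the least $r$ such that $\om r$ identifies $G$. Thus \cite{AFKV} shows that whp $\ell(G(n,1/2))\le1/2$. Theorem~\ref{thm:level} says that for every $p=p(n)$, whp
$$
\ell(G(n,p))=\log_4\Big(1+\frac{\ln n}{d-\ln d}\Big)+O(1),\qquad\text{where } d=n\min(p,1-p).
$$
Theorem~\ref{thm:threshold} describes, for each fixed $r\ge1/2$, the range of $p\le1/2$ in which $\om r$ identifies $G(n,p)$. The upper transition takes place while $np$ changes by $O(1)$, well below the connectivity threshold. The proof shows that pendant trees and tree components are the only obstructions there. This gives the sharp transition asked for in \cite{VV}, with Fürer's invariants in place of the spectrum. We do not obtain such a result for level $0$; see Problem~\ref{open}.

The base $4$ comes from an extremal problem on trees, solved in Section~\ref{s:trees}. Its solution also separates all consecutive integer levels by trees of maximum degree $5$, without any computation (Theorem~\ref{thm:trees}). Section~\ref{s:random} reduces random graphs to the case of trees.

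\section{Preliminaries}

\subsection{The hierarchy in terms of walk counts}

Let $A$ be the adjacency matrix of a graph $G$, and let $w_k(x,y)=A^k(x,y)$ be the number of $k$-walks from $x$ to $y$. We color the pair $(x,y)$ by the formal series
$$
\omega(x,y)=\omega_G(x,y)=\sum_{k\ge0}w_k(x,y)z^k=(I-zA)^{-1}(x,y).
$$
This color determines $\dist(x,y)$, and $\omega(x,x)$ determines $\deg x$. Following \cite{AFKV}, any coloring $\chi$ of pairs gives vertex colorings $\chi_0(x)=\chi(x,x)$ and
$$
\chi_r(x)=\big(\chi_{\lceil r\rceil-1}(x),\Mset{(\chi(x,y),\chi_{r-1}(y))}_y\big),\qquad r=1/2,1,2,3,\ldots,
$$
where $\Mset{\ldots}$ denotes a multiset and $\chi_{-1/2}$ is constant. Set $\chi^{(r)}(G)=\Mset{\chi_r(x)}_x$. Each level determines all lower ones.

Let $P_*(x,y)$ list the $(x,y)$-entries of the projections onto the eigenspaces of $A$, in increasing order of the eigenvalues. By the characterization in \cite{AFKV}, the pair formed by the spectrum and $P_*^{(r)}$ is equivalent to $\om r$. We keep walks of all lengths and work only with $\om r$.

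The \emph{local color} of a vertex is its $\omega_r$-color computed in its own connected component.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[\bf 1.]
\item The color $\omega_r(x)$ determines the local color of $x$. The multiset of local colors determines $\om r(G)$.
\item $\ell(G)\le\lceil\ell(\overline G)\rceil+1$, where $\overline G$ is the complement of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Use induction on $r$. The local color is obtained by deleting the entries with $\omega(x,y)=0$. These entries are recovered by subtracting the retained $\omega_{r-1}$-colors from the multiset of all $\omega_{r-1}$-colors.

2. Expand $(J-I-A)^k$, where $J$ is the all-ones matrix. We see that $\omega_{\overline G}(x,y)$ is determined by $\omega_G(x,y)$, the row sums of $\omega_G$ at $x$ and $y$, and the sum of all entries of $\omega_G$. By induction on $j$, the $\omega_j$-color of $x$ in $\overline G$ is determined by its $\omega_{j+1}$-color in $G$ and by $\om1(G)$. Hence $\om{j+1}(G)$ determines $\om j(\overline G)$.
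\end{proof}

\subsection{Planted forests}

A \emph{rooted forest} $X$ has one root in each component, and $|X|$ is its number of vertices. A \emph{host} is a graph $B$ with a designated vertex $v$. The graph $B*X$ is obtained from the disjoint union $B+X$ by joining $v$ to all roots. We say that $X$ is \emph{planted} at $v$.

For $x\in X$ set $a(x)=z\,\omega_X(x,x_0)$, where $x_0$ is the root of the tree containing $x$. Cutting a walk in $G=B*X$ at its first and last visits to $v$ gives
\begin{equation}\label{eq:plant}
\omega_G(x,y)=\begin{cases}
\omega_X(x,y)+a(x)a(y)\,\omega_G(v,v)&\text{if }x,y\in X,\\
a(x)\,\omega_G(v,y)&\text{if }x\in X,\ y\in B.
\end{cases}
\end{equation}
On $B\times B$, the coloring $\omega_G$ depends on $X$ only through $\sigma(X)=z\sum a(x_0)$, summed over the roots, which counts the excursions from $v$ into $X$. Color the pairs in $X$ by
$$
\kappa(x,y)=\big(\omega_X(x,y),\,a(x)a(y)\big).
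$$
Since $a(x)$ has non-negative coefficients, $\kappa_0(x)$ determines $a(x)$, and hence the depth of $x$. The next lemma lifts Schwenk's exchange to level $r$ and provides a converse.

\begin{lemma}\label{lem:plant}\hfill
\begin{enumerate}[\bf 1.]
\item If $\kappa^{(r)}(X)=\kappa^{(r)}(X')$, then $\om r(B*X)=\om r(B*X')$ for every host.
\item For every $k$ there is $\Delta_k$ with the following property. Let $G=B*X$ and $H=B'*X'$ have the same vertex set and the same $v$, with $V(X)=V(X')$ and $|X|\le k$. Suppose that each vertex has the same $\omega_r$-color in $G$ and $H$, and that the component of $v$ in $G$ has a vertex of degree above $\Delta_k$. Then $\kappa^{(r)}(X)=\kappa^{(r)}(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\sigma(X)=\sigma(X')$, so the two graphs have the same $\omega$ on $B\times B$. Using \eqref{eq:plant}, two statements follow by simultaneous induction on $j\le r$: each vertex of $B$ has the same $\omega_j$-color in both graphs, and on $X$ and $X'$ the color $\omega_j(x)$ is one and the same function of $\kappa_j(x)$.

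2. Let $h=\omega_G(v,v)=\omega_H(v,v)$. On forests with at most $k$ vertices, $\kappa$ takes finitely many values. The map $(\alpha,\beta)\mapsto\alpha+\beta h$ is injective on these values unless $h$ belongs to a certain finite set of rational functions. By the Perron--Frobenius theorem, $h$ has a pole at $1/\lambda$, where $\lambda>\sqrt{\Delta_k}$ is the largest eigenvalue of the component of $v$. A large $\Delta_k$ therefore excludes the finite set. Thus $\omega(x,y)$ determines $\kappa(x,y)$ on $X$ and $X'$ by the same rule.

Let $0<j\le r$. The multiset $\Mset{(\omega(v,y),\omega_{j-1}(y))}_{y\in B}$ is the same in $G$ and $H$. Indeed, it is obtained from $\omega_j(v)$ by removing the pairs $(a(y)h,\omega_{j-1}(y))$ for planted $y$, and $\omega_0(y)$ determines $a(y)$. Multiplying its first coordinates by $a(x)$ gives the contribution of the host to $\omega_j(x)$ for a planted $x$. After subtracting this contribution, we see by induction that $\omega_j(x)$ determines $\kappa_j(x)$ by the same rule in both graphs.
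\end{proof}

\section{The hierarchy on trees}\label{s:trees}

\begin{theorem}\label{thm:trees}\hfill
\begin{enumerate}[\bf 1.]
\item For all integers $r\ge0$ and $n\ge25\cdot4^r$ there are $n$-vertex trees $T$ and $T'$ of maximum degree $5$ such that $\om r(T)=\om r(T')$ and $\om{r+1}(T)\ne\om{r+1}(T')$.
\item Every $n$-vertex tree $T$ satisfies $\ell(T)\le\log_4n+O(1)$.
\end{enumerate}
\end{theorem}

\subsection{Separation of consecutive levels}

\paragraph{Construction.}
For rooted forests $X$ and $Y$, let $[X,Y]$ be the rooted tree whose root is joined to the roots of disjoint copies of $X$ and $Y$. Let $X_{-1}$ consist of two $3$-vertex paths, each rooted at an end. Let $Y_{-1}$ consist of a single vertex and a $3$-vertex path rooted in the middle. Then $\sigma(X_{-1})=\sigma(Y_{-1})$ because
$$
2\cdot\frac{1-z^2}{1-2z^2}=1+\frac1{1-2z^2}.
$$
This starting point is not new; see \cite{FKVZ} for such coincidences of closed walk counts. For $r\ge0$ set
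$$
X_r=[X_{r-1},X_{r-1}]+[Y_{r-1},Y_{r-1}],\qquad Y_r=[X_{r-1},Y_{r-1}]+[X_{r-1},Y_{r-1}].
$$
Then $|X_r|=|Y_r|=(68\cdot4^r-2)/3$. In both forests all degrees are at most $5$, and the roots are the only vertices of degree $4$.

\begin{lemma}\label{lem:constr}
Let $r\ge0$ be an integer and let $B$ be a host.
\begin{enumerate}[\bf 1.]
\item $\om r(B*X_r)=\om r(B*Y_r)$, and $\om r(X_r)=\om r(Y_r)$.
\item $B*X_r$ and $B*Y_r$ have the same $\omega$ on $B\times B$ and the same $\omega_{r+1}$ on $B$.
\item The multiset of the pairs $(\dist(v,y),\omega_{r+1}(y))$ over the planted vertices $y$ is different for $B*X_r$ and $B*Y_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 2 and 3 hold for $r=-1$, since $\sigma(X_{-1})=\sigma(Y_{-1})$ and $|X_{-1}|\ne|Y_{-1}|$. Assume that they hold for $r-1$ and all hosts.

Both graphs consist of $B$, two neighbors $o_1,o_2$ of $v$, and four \emph{slots}, two at each $o_i$. Each slot is filled with $X_{r-1}$ or $Y_{r-1}$. Regard everything outside one slot as a host. By Part 2, changing the content of this slot changes neither $\omega$ nor $\omega_r$ outside it. The four slots play symmetric roles. Hence, for $y$ in a slot, the values $\omega_r(y)$ and $\omega(b,y)$, $b\in B$, depend only on the content of the slot and the position of $y$ in it. Each graph has two slots of either kind. So there is a bijection between the graphs that fixes $B\cup\{o_1,o_2\}$ pointwise and preserves all these values. This proves Part 2 and the first equality in Part 1. The second equality follows in the same way with $B$ omitted.

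For Part 3, let $\mu(i,\alpha)$ be the number of vertices of $\omega_r$-color $\alpha$ in an $X$-slot at distance $i$ from the vertex carrying the slot, minus the same number for a $Y$-slot. By induction, some $\mu(i,\alpha)$ is non-zero. Choose it with $i$ minimal. The vertices $o_1$ and $o_2$ have the same $\omega_r$-color and the same distances to the vertices of $B$. Therefore, in $B*X_r$ the numbers of $\alpha$-colored vertices at distance $i$ from $o_1$ and from $o_2$ differ by $2\mu(i,\alpha)-2\mu(i-2,\alpha)\ne0$. Thus $\omega_{r+1}(o_1)\ne\omega_{r+1}(o_2)$. In $B*Y_r$ an automorphism exchanges $o_1$ and $o_2$. These are the only planted neighbors of $v$, and Part 3 follows.
\end{proof}

In particular, $X_r\not\cong Y_r$, even as unrooted forests. To obtain Part 1 of Theorem~\ref{thm:trees}, let $B$ be a path on $n-|X_r|\ge3$ vertices with inner vertex $v$. In $B*X_r$ and $B*Y_r$ only $v$ has degree $4$, so $\omega_{r+1}(y)$ determines $\dist(v,y)$. By Lemma~\ref{lem:constr}, the two trees agree at level $r$ and differ at level $r+1$.

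\subsection{The factor 4 is optimal}

In a vertex-colored rooted forest $X$, let $\pi_0(x)$ consist of the color and the depth of $x$, and let
$$
\pi_{t+1}(x)=\big(\pi_t(x),\Mset{(\dist(x,y),\pi_t(y))}_y\big),
$$
where $y$ ranges over the tree containing $x$. The multiset $\Pi_t(X)=\Mset{\pi_t(x)}_x$ is additive over disjoint unions. Let $\partial X$ be obtained by deleting the roots and making their children roots. Two non-root vertices of a tree stay together in $\partial X$ exactly when $\dist(x,y)<\dep x+\dep y$. By induction, the $\pi_t$-color of a vertex in $X$ determines its $\pi_t$-color in $\partial X$. In particular, $\Pi_t(X)$ determines $\Pi_t(\partial X)$.

\begin{lemma}\label{lem:four}
If $\Pi_t(X)=\Pi_t(X')$ and $X\not\cong X'$, then $|X|\ge4^t$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. Assume the claim for $t$, and take $X\not\cong X'$ with $\Pi_{t+1}(X)=\Pi_{t+1}(X')$ and $|X|$ minimal. No tree of $X$ is isomorphic to a tree of $X'$, since such a pair could be removed.

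The color $\pi_{t+1}(x)$ determines $\Pi_t(T)$ for the tree $T$ containing $x$. So the equality $\Pi_{t+1}(X)=\Pi_{t+1}(X')$ remains true if we keep only the trees with a given value of $\Pi_t$. By minimality, all trees of $X$ and $X'$ have the same $\Pi_t$. Hence they have the same size and root color. Denote them by $T_1,\ldots,T_m$ and $T'_1,\ldots,T'_m$.

By minimality again, there is an isomorphism $\partial X\to\partial X'$. Let $S_{ij}$ consist of the trees of $\partial T_i$ that it maps into $\partial T'_j$. The forests $\partial T_i$ and $\partial T'_j$ are non-isomorphic and have the same $\Pi_t$. Both properties persist after removing $S_{ij}$ and its image. By induction, $|\partial T_i|-|S_{ij}|\ge4^t$. Summing over $i$ and $j$ gives
$$
(m-1)\,|\partial X|\ge m^24^t.
$$
Thus $m\ge2$, and $m^2\ge4(m-1)$ yields $|X|\ge4^{t+1}$.
\end{proof}

\subsection{Main lemma}

A \emph{pseudoforest} is a graph with at most one cycle in each component. The \emph{spine} of a component is its cycle or, for a tree, its center (one vertex or two adjacent vertices). Deleting the edges inside the spines leaves a forest rooted at the spine vertices. Let $T_x$ be its subtree formed by $x$ and the descendants of $x$.

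\begin{lemma}\label{lem:main}
Let $U$ be a set of vertices of $G$, each having an $\omega_0$-color unique in $G$. Color each vertex of $F=G-U$ by its set of neighbors in $U$. Suppose that $F$ is a pseudoforest and that $s\ge1$ has the following property: if $x\ne y$ lie in one component of $F$ and $T_x\cong T_y$ as colored rooted trees, then $|T_x|\le s$. Then $\ell(G)\le\log_4s+O(1)$, with an absolute implied constant.
\end{lemma}

The case $U=\emptyset$ gives Part 2 of Theorem~\ref{thm:trees}.

\begin{proof}
Let $\om r(H)=\om r(G)$, where $r$ exceeds $\log_4s$ by a large constant. Identify the vertices of $U$ with the vertices of $H$ of the same $\omega_0$-color, and let $F'=H-U$. Call a vertex parameter \emph{known at level $j$} if it agrees on any two vertices, each from $G$ or $H$, that have the same $\omega_j$-color.

The vector $\omega(x,U)$ is known at level $1$. Hence the matrix $\omega(U,U)$ is the same in both graphs, and $G[U]=H[U]$. The Schur complement formula gives
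$$
\omega_F(x,y)=\omega(x,y)-\omega(x,U)\,\omega(U,U)^{-1}\omega(U,y),
$$
and likewise for $F'$. Thus, if a parameter $f$ is known at level $j\ge1$, then the multiset of the pairs $(\omega_F(x,y),f(y))$, with $y$ in the component of $x$ in $F$ (or $F'$), is known at level $j+1$. We call an application of this rule a \emph{step}.

\smallskip\emph{Spines.}
After a bounded number of steps, we know the color, degree, and eccentricity of $x$, and the numbers of vertices and edges in its component. In particular, $F'$ is a pseudoforest, and membership in the center of a tree is known. For an edge $xy$, invert the restriction of $\omega_F$ to $\{x,y\}$. The off-diagonal entry of the inverse is minus the generating function of the walks from $x$ to $y$ with no inner vertex in $\{x,y\}$. It equals $-z$ exactly when $xy$ is a bridge. So membership in the spine, and then depth, are known at a bounded level.

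\smallskip\emph{Small subtrees.}
Vertices $x,y$ of a component have the same root exactly when $\dist(x,y)\le\dep x+\dep y$. Also, $y\in T_x$ exactly when $\dist(x,y)=\dep y-\dep x$. Let $t$ be the least integer with $4^t>s$. Then $\pi_t(x)$ is known at level $t+O(1)$. So is $\Pi_t(T_x)$, since $T_x$ is a tree of the forest obtained by applying $\partial$ exactly $\dep x$ times. Call $x$ \emph{light} if $|T_x|\le s$ and \emph{heavy} otherwise. By Lemma~\ref{lem:four}, the isomorphism type of $T_x$ is now known for light $x$. We show that a bounded number of further steps suffices.

\smallskip\emph{Large subtrees.}
Let $\beta(x)$ consist of the color of $x$ and the multiset of the types of $T_y$ over its light children $y$. It is known after one step. Call a heavy vertex \emph{minimal} if all its children are light. For such a vertex, $\beta(x)$ is equivalent to the type of $T_x$. By assumption, the minimal vertices in a component of $F$ have distinct values of $\beta$. This property of a component is known after one more step, so it also holds in $F'$.

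Name each heavy vertex $x$ by its depth and the set of $\beta$-values of the minimal vertices in $T_x$. The names in a component are distinct. In three steps we learn the name of $x$, the name of its parent, and these data together with $\beta$ for all heavy vertices of $T_x$. Thus the type $\tau(x)$ of $T_x$ is known for every $x$.

\smallskip\emph{Components.}
The type of a tree component is now known at its spine after one step. For a cycle, two steps suffice. To see this, let $x_0$ and $x'_0$ be cycle vertices that agree after two steps. Their cycles have the same length. Enumerate the cycles periodically as $(x_i)$ and $(x'_i)$, in directions for which $x_1$ and $x'_1$ agree after one step. Set $g(i)=\tau(x_i)-\tau(x'_i)$ in the free abelian group on the types. Then $g(i)+g(-i)=0$ and $g(1+i)+g(1-i)=0$ for all $i$. Hence $g(0)=g(1)=0$ and $g(i+2)=g(i)$, so $g=0$.

Consequently, $F$ and $F'$ have equally many spine vertices in colored components of each type. They are therefore isomorphic as colored graphs, and $G\cong H$.
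\end{proof}

\section{The hierarchy on random graphs}\label{s:random}

\subsection{Main results}

\begin{theorem}\label{thm:level}
There is an absolute constant $C$ such that for every $p=p(n)\in(0,1)$, with $d=n\min(p,1-p)$, whp
$$
\Big|\,\ell(G(n,p))-\log_4\Big(1+\frac{\ln n}{d-\ln d}\Big)\Big|\le C.
$$
\end{theorem}

For $r\ge1/2$, let $b_r$ be the least size of a rooted forest $X$ such that $\kappa^{(r)}(X)=\kappa^{(r)}(X')$ for some rooted forest $X'\not\cong X$. Let $c_r$ be the least $k$ such that some forest with components of at most $k$ vertices is not identified by $\om r$. Set
$$
t_r(n)=\max\Big\{\frac{\ln n}{b_r}+\ln\ln n,\ \frac{\ln n+(c_r-1)\ln\ln n}{c_r}\Big\}.
$$

\begin{theorem}\label{thm:threshold}
The integers $b_r$ and $c_r$ are at least $6$ and of order $\Theta(4^r)$, and $c_{1/2}\le45$. For fixed $r\ge1/2$ and $p=p(n)\le1/2$ the following holds.
\begin{enumerate}[\bf 1.]
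\item If $np-t_r(n)\to\infty$ or $np\cdot n^{1/(c_r-1)}\to0$, then whp $\om r$ identifies $G(n,p)$.
\item If $np-t_r(n)\to-\infty$ and $np\cdot n^{1/(c_r-1)}\to\infty$, then whp $\om r$ does not identify $G(n,p)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
There is an integer $k$ with $6\le k\le45$ such that, for every fixed $\varepsilon>0$, Fürer's weak spectral invariant whp identifies $G(n,p)$ if $(1+\varepsilon)\frac{\ln n}k\le np\le\frac n2$, and whp fails to do so if $1\le np\le(1-\varepsilon)\frac{\ln n}k$.
\end{corollary}

By Part 2 of Lemma~\ref{lem:basic}, we may assume that $p\le1/2$. From now on, $G=G(n,p)$, $d=np$, and $L=\ln n$. When we split into ranges of $d$, we may assume by passing to subsequences that $d$ stays in one range. The \emph{core} of a graph is its largest subgraph of minimum degree at least~$2$.

\subsection{Walk counts in dense graphs}

Suppose that $\om{1/2}(H)=\om{1/2}(G)$, and identify the vertex sets by a color-preserving bijection. Since the color of a pair tells whether it is an edge, we have:
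\begin{equation}\label{eq:edges}
\text{each vertex has the same multiset of incident edge colors in $G$ and $H$.}
\end{equation}
If the color of an edge $xy$ is unique in $G$, then it occurs only at $x$ and $y$, so $xy$ is an edge of $H$. If all edge colors are unique, then $H=G$. The next proof uses the Cauchy--Schwarz method of \cite{BNS}, which was applied to subgraph counts in \cite{KK}.

\begin{lemma}\label{lem:dense}
If $d\ge\exp(L^{0.6})$, then whp all two-element vertex sets of $G$ have distinct colors. Hence whp $\ell(G)\le1/2$.
\end{lemma}

\begin{proof}
Fix two pairs $\{x,y\}\ne\{x',y'\}$ and a prime $q\in[d^{1/4},2d^{1/4}]$. Let $N=\lceil L/\ln d\rceil=O(L^{0.4})$ and $\psi(u)=e^{2\pi iu/q}$. For $2N<j\le22N$ set $f_j=w_j(x,y)-w_j(x',y')$. By Fourier inversion, all $f_j$ vanish with probability at most
$$
q^{-20N}+\max_{0\ne\theta\in\mathbb F_q^{20N}}\Big|\Exp\,\psi\Big(\sum\nolimits_j\theta_jf_j\Big)\Big|.
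$$
The first term is at most $n^{-5}$. It suffices to prove the same for the second.

Let $k$ be the largest index with $\theta_k\ne0$. Choose disjoint sets $V_1,\ldots,V_{k-1}$ of size $m=\lfloor n/(30N)\rfloor$ avoiding $x,y,x',y'$, and let $V_0=\{x\}$ and $V_k=\{y\}$. Let $A_i$ be the block of $A$ between $V_{i-1}$ and $V_i$, and condition on all other pairs. Take independent copies $A_i^0,A_i^1$ of each block. Applying Cauchy--Schwarz once for each block bounds the $2^k$-th power of the modulus of the conditional expectation by
$$
\Exp\,\psi\Big(\sum_{\eta\in\{0,1\}^k}(-1)^{|\eta|}\sum\nolimits_j\theta_jf_j(A_1^{\eta_1},\ldots,A_k^{\eta_k})\Big).
$$
A walk missing some block cancels in the alternating sum. Any other walk has length $k$ and uses one edge of each block. It has exactly one edge at $x$ and one at $y$, so these are its ends, and it traverses $V_0,\ldots,V_k$ in order. The alternating sum is therefore $\theta_kD_1\cdots D_k$, where $D_i=A_i^0-A_i^1$.

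Consider $u_i=\theta_kD_1\cdots D_i$ over $\mathbb F_q$. Suppose that $u_i$ has $t\ge1$ non-zero coordinates, where $i<k-1$, and select $t'=\min(t,\lfloor1/p\rfloor)$ of them. A column of $D_{i+1}$ vanishes on the selected positions with probability $\Omega(1)$. It has exactly one non-zero entry there with probability $\Omega(pt')$. For any values of its other entries, one of these two events makes the corresponding coordinate of $u_{i+1}$ non-zero. By the Chernoff bound, $u_{i+1}$ has $\Omega(\min(m,pmt))$ non-zero coordinates with probability $1-e^{-\Omega(pm)}$. Here $pm=d^{1-o(1)}$ and $k-1\ge2N$. So, with probability $1-ke^{-\Omega(pm)}$, the vector $u=u_{k-1}$ has $\Omega(m)$ non-zero coordinates. For such $u$,
$$
\Exp\,\psi(uD_k)=\prod\nolimits_j\Big(1-2p(1-p)\big(1-\cos\tfrac{2\pi u(j)}q\big)\Big)\le e^{-\Omega(pm/q^2)},
$$
all factors being non-negative. Thus the $2^k$-th power is at most $\exp(-d^{1/3})$. As $2^k=d^{o(1)}$, the second term is at most $\exp(-d^{1/4})\le n^{-5}$.
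\end{proof}

\subsection{Walk counts in sparse graphs}

In this subsection, $1/10\le d\le\exp(L^{0.6})$. Let $\Ball_R(S)$ be the subgraph induced by the vertices within distance $R$ of $S$.

\begin{lemma}\label{lem:balls}
Let $D=\max(d,1)$. If $1\le R\le L^2$ and $D^R\le n^{1/10}$, then whp every $\Ball_R(x)$ has at most $\sqrt n/4$ vertices and at most one cycle.
\end{lemma}

\begin{proof}
The spheres around $x$ are dominated by the generations $Z_j$ of a branching process with $\mathrm{Bin}(n,p)$ offspring. For $0\le\theta\le1$ we have $\Exp e^{\theta Z_{j+1}}\le\Exp e^{D\theta(1+\theta)Z_j}$. Iterating from $\theta=1/(3RD^R)$ gives $\Exp e^{\theta Z_j}\le e$ for $j\le R$. By Markov's inequality, whp all balls have $O(LR^2D^R)$ vertices.

A ball with two cycles contains a path on $k\le4R+1$ vertices with one extra edge from each end to the path. The expected number of these is at most $\sum_kk^2d^{k+1}/n=o(1)$.
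\end{proof}

Let $e\ne e'$ be two vertices or two edges, viewed as vertex sets. We write $\omega(e)$ for the color $\omega(x,x)$ or $\omega(x,y)$ respectively. Set
$$
Q_j=\{u:\ \dist(u,e)=j<\dist(u,e')\}.
$$
The next lemma combines exposure by spheres, as in \cite{Bol}, with the antichain argument of \cite{Erd}.

\begin{lemma}\label{lem:explore}
There is an absolute constant $C_1$ such that whp the following holds for all such $e,e'$ and all $R$. If $\omega(e)=\omega(e')$ and $|\Ball_R(e\cup e')|\le\sqrt n$, then
$$
\sum_{j=0}^R\ln(1+|Q_j|)\le C_1L.
$$
\end{lemma}

\begin{proof}
Fix $e$ and $e'$, and expose the graphs $G_j=\Ball_j(e\cup e')$ one by one. Note that $G_j$ determines $Q_j$. Let $\mathcal E_j$ be the event $w_k(e)=w_k(e')$, where $k=2j+2$ for vertices and $k=2j+3$ for edges. It is determined by $G_{j+1}$.

Condition on $G_j$, where $|G_j|\le\sqrt n$ and $m=|Q_j|\ge1$. Let $W$ consist of the vertices outside $G_j$ that have no neighbor in $G_j-Q_j$. With probability $1-e^{-\Omega(n)}$ we have $|W|\ge n/2$. Expose all pairs except those between $Q_j$ and $W$.

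However these remaining pairs turn out, $W$ is at distance at least $j+2$ from $e'$. Indeed, a path from $e'$ leaves $G_j$ either from $Q_j$ after at least $j+1$ steps, or to a vertex outside $W$ after at least $j$ steps. So $w_k(e')$ is already fixed. On the other hand, each added edge $uu'$ with $u\in Q_j$ and $u'\in W$ strictly increases $w_k(e)$: walk from $e$ to $u$ and $u'$, return, and traverse $e$ if it is an edge.

Thus the outcomes in $\mathcal E_j$ form an antichain. By the LYM inequality, their probability is at most the largest point probability of $\mathrm{Bin}(m|W|,p)$. This distribution has variance at least $m/40$, so that probability is $O(m^{-1/2})$ and bounded away from $1$. Hence
$$
\Pr[\mathcal E_j\mid G_j]\le(1+|Q_j|)^{-c}
$$
for an absolute $c>0$. This is also true for $m=0$. It follows that the product of $\mathbf 1_{\mathcal E_j}\mathbf 1_{|G_j|\le\sqrt n}(1+|Q_j|)^c$ over $j\le R$ has expectation at most $1$. Markov's inequality and a union bound over the $O(n^5)$ triples $(e,e',R)$ prove the lemma with $C_1=6/c$.
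\end{proof}

Given $\rho\ge3$, the \emph{branch} $\Br(x,y)$ at a vertex $x$ is the ball of radius $\rho$ in $G-x$ around a neighbor $y$ of $x$. For $x\notin e'$, the branch is \emph{blocked} by $e'$ if it contains a vertex $u$ with $\dist(u,e')\le\dist(u,x)$. A shortest path from such a $u$ to $e'$ avoids $x$ and has length at most $\rho+1$. Thus $y$ is connected to $e'$ in $\Ball_{3\rho}(x)-x$. Consequently,
\begin{equation}\label{eq:block}
\text{if $\Ball_{3\rho}(x)$ has $i\le1$ cycles, then $e'$ blocks at most $i+1$ branches at $x$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:level}}\label{ss:level}

Let $\Lambda=L/(d-\ln d)$, and note that $d-\ln d\ge1$.

\paragraph{The lower bound.}
Let $T$ be a tree on $k=O(L)$ vertices, and let $d=O(L)$. The number of components of $G$ isomorphic to $T$ has mean
\begin{equation}\label{eq:mean}
\mu=(1+o(1))\,nd^{k-1}e^{-dk}/|\mathrm{Aut}\,T|.
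\end{equation}
Its second factorial moment is at most $(1-p)^{-k^2}\mu^2=(1+o(1))\mu^2$. So it is whp at least $\mu/2$ if $\mu\to\infty$.

We may assume that $\Lambda\ge132$. Choose the largest integer $r\ge0$ with $k=|Y_r|/2\le\Lambda/12$. The forest $Y_r$ consists of two copies of a $k$-vertex tree $T$ with $|\mathrm{Aut}\,T|\le24^k<e^{4k}$. Then $\mu\ge(1+o(1))\,n^{7/12}/d\to\infty$. Thus whp $G$ has two components forming $Y_r$. Replacing them with $X_r$ changes the isomorphism type of $G$, but by Lemmas~\ref{lem:basic} and~\ref{lem:constr} it preserves $\om r$. Hence $\ell(G)>r\ge\log_4\Lambda-O(1)$.

\paragraph{The upper bound.}
By Lemma~\ref{lem:dense}, we may assume that $d\le\exp(L^{0.6})$. We verify the assumptions of Lemma~\ref{lem:main} with $s=O(1+\Lambda)$. Fix $\varepsilon_0=\min(1/10,\,1/(100C_1))$.

\Case1{$d\le1/10$.}
Take $U=\emptyset$. The count of paths with two extra edges in Lemma~\ref{lem:balls}, summed over all $k$, shows that whp $G$ is a pseudoforest. The expected number of $k$-vertex subtrees is at most $en(ed)^{k-1}$, and $\ln\frac1{ed}\ge\frac12(d-\ln d)$. So whp all components have $O(1+\Lambda)$ vertices.

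\Case2{$1/10\le d\le1+\varepsilon_0$.}
Let $\rho=\lceil2C_1L\rceil$. Lemma~\ref{lem:balls} applies with $R=4\rho$. Let $U$ consist of the core vertices $x$ for which $\Ball_{3\rho}(x)$ is a tree. Consider $x\in U$ and $x'\ne x$. By \eqref{eq:block}, some core neighbor of $x$ starts a branch not blocked by $x'$. Following a path in the core, we see that $Q_0,\ldots,Q_\rho$ are non-empty for $e=\{x\}$ and $e'=\{x'\}$. Since $\rho\ln2>C_1L$, Lemma~\ref{lem:explore} gives $\omega_0(x)\ne\omega_0(x')$.

We claim that each component $K$ of $G-U$ has at most one cycle, and that no vertex of $U$ has two neighbors in $K$. This is clear if $K$ misses the core. Otherwise, the core vertices of $K$ form a connected set $K^\circ$, which contains all cycles of $K$ and all vertices of $K$ adjacent to $U$. For $x\in K^\circ$, the graph $\Ball_{3\rho}(x)$ contains exactly one cycle, whose length is at most $6\rho+1$. By Lemma~\ref{lem:balls}, adjacent vertices give the same cycle, so a single cycle $Z$ serves all of $K^\circ$. By its length, $Z$ misses $U$. The ball of radius $3\rho+1$ around any vertex of $Z$ contains $K^\circ$ and its neighbors, and $Z$ is its only cycle. The claim follows.

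Thus the non-empty colors in $K$ are pairwise distinct. If $T_x\cong T_y$ for $x\ne y$ in $K$, these trees are disjoint and so have no neighbors in $U$. Then their $m=2k-2$ non-root vertices, where $k=|T_x|$, are incident in $G$ only with tree edges. There are at most $4^k$ rooted trees on $k$ vertices. The expected number of such pairs is therefore at most
$$
4^k\,n^{m+2}e^{-m^2/(2n)}\,p^m(1-p)^{mn-m(m+3)/2}\le4^kn^2(de^{-d})^me^{m/20+2}=O(n^2\,0.6^k).
$$
So whp we can take $s=O(L)=O(\Lambda)$.

\Case3{$1+\varepsilon_0\le d\le\exp(L^{0.6})$.}
We begin with a standard expansion property; cf.\ \cite{FR}.

\begin{claim}\label{cl:exp}
There are absolute constants $\gamma\in(0,1)$ and $C_2\ge3/\gamma$ such that, for $s=\lceil C_2(1+L/d)\rceil$, the following holds with probability $1-O(n^{-5})$. All degrees are at most $\Delta=10dL$, and every connected set $S$ with $s\le|S|\le\sqrt n$ has at least $2\gamma d|S|$ neighbors outside $S$.
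\end{claim}

\begin{proof}
The degree bound follows from the Chernoff bound. The expected number of connected $k$-sets is at most $n(ed)^k\le ne^{(1-\eta)dk}$, where $\eta>0$ depends only on $\varepsilon_0$. For $k\le\sqrt n$, the number of outside neighbors of a $k$-set is binomial with mean $(1-o(1))dk$ and independent of the inner edges. For small $\gamma$, it is below $2\gamma dk$ with probability at most $e^{-(1-\eta/2)dk}$. It remains to sum $ne^{-\eta dk/2}$ over $k\ge s$.
\end{proof}

Set $M=\exp(L^{0.9})$, $\rho_0=\lceil3\ln M/\ln(1+\gamma d)\rceil$, and $\rho=2\rho_0$. Then $\rho_0\to\infty$ and $d^\rho=n^{o(1)}$, so Lemma~\ref{lem:balls} applies with $R=10\rho$. Call a branch \emph{wide} if it has more than $M$ vertices. A \emph{hub} is a vertex with at least three wide branches. Let $U$ be the set of hubs.

\begin{claim}\label{cl:hub}
Whp the following holds for any two distinct vertices or edges $e,e'$ with $\omega(e)=\omega(e')$. At most $M$ vertices of $\Ball_{10\rho}(e)$ are closer to $e$ than to $e'$. Moreover, no vertex of $e\setminus e'$ is a hub.
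\end{claim}

\begin{proof}
If the first statement fails, then $|Q_j|\ge\sqrt M$ for some $j\le10\rho$. Every vertex of $Q_{i+1}$ has a neighbor in $Q_i$, so $|Q_i|\ge|Q_{i+1}|/\Delta$. As $|Q_0|\le2$, at least $\ln M/(4\ln\Delta)$ indices $i\le j$ satisfy $|Q_i|\ge M^{1/4}$. The sum in Lemma~\ref{lem:explore} is then $\Omega(L^{1.2})$, a contradiction. The second statement follows from the first, because by \eqref{eq:block} a hub has a wide branch not blocked by $e'$.
\end{proof}

In particular, each hub has a unique $\omega_0$-color. As $s=O(1+\Lambda)$, the next claim completes the proof of Theorem~\ref{thm:level}.

\begin{claim}
Whp every component of $G-U$ has fewer than $s$ vertices and at most one cycle.
\end{claim}

\begin{proof}
The size bound uses only the event in Claim~\ref{cl:exp}. Let $S$ be a connected set of $s$ vertices. We show that it contains a hub. Call an outside neighbor of $S$ \emph{rich} if its ball of radius $\rho_0$ in $G-S$ has more than $M$ vertices. Let $S_j$ be the union of $S$ and the balls of radius $j$ in $G-S$ around the non-rich neighbors. For $j\le\rho_0$ we have $|S_j|\le s(1+\Delta M)\le\sqrt n$, and each outside neighbor of $S_j$ is rich or lies in $S_{j+1}$. If there were at most $\gamma ds$ rich vertices, we would get $|S_{j+1}|\ge(1+\gamma d)|S_j|$. Then $|S_{\rho_0}|\ge sM^3$, a contradiction.

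So there are more than $\gamma s\ge3$ rich vertices. Attach them as leaves to a spanning tree of $S$. On a closed tour around this tree, some three consecutive rich leaves lie on a segment of length at most $4/\gamma+4\le\rho_0$. The vertex of $S$ where the tree paths between these leaves meet has three wide branches.

Now suppose that a component of $G-U$ has two cycles. Delete two of its edges, keeping it connected, and call the resulting graph $G'$. Deleting edges creates no hubs. So the ends of both edges lie in one component of $G'$ minus its hubs. Given $G'$, there are at most $ns^3$ choices for the two edges if $G'$ satisfies Claim~\ref{cl:exp}, and at most $n^4$ otherwise. The probability of $G$ is at most $4p^2$ times that of $G'$. The event in question therefore has probability at most $4p^2(ns^3+1)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

\paragraph{The constants.}
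Lemma~\ref{lem:constr} gives $c_r\le|Y_{\lceil r\rceil}|/2$, and in particular $c_{1/2}\le45$. Combined with Part 2 of Lemma~\ref{lem:plant} for a large star as host, it gives $b_r\le|X_{\lceil r\rceil}|$. Lemma~\ref{lem:main} with $U=\emptyset$ gives $c_r=\Omega(4^r)$. Applied to a forest planted on a triangle, together with Part 1 of Lemma~\ref{lem:plant}, it gives $b_r=\Omega(4^r)$.

The color $\omega_{1/2}(x)$ determines the degree and the component size of $x$. These data tell whether a graph is a forest. They also give the number of components of each type on at most five vertices, by counting vertices of degrees $3$ and $4$. So $c_r\ge6$. The color $\kappa_0(x)$ determines the depth and the number of children of $x$. These data determine a rooted forest unless, for some $i$, two vertices of depth $i$ and one of depth $i+1$ have children. On at most five vertices this happens only for one forest, consisting of two paths. So $b_r\ge6$.

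\paragraph{Reduction to pendant trees.}
Assume that $\varepsilon L\le d\le\exp(L^{0.6})$ for a fixed $\varepsilon>0$. We keep the notation of Case 3 in Subsection~\ref{ss:level}; now $s=O(1)$. Whp $G$ has the following properties.
\begin{enumerate}[(i)]
\item \emph{If $\Ball_{10\rho}(x)$ contains a cycle, then all its vertices have degree above $s$ in $G$.} Otherwise a vertex of degree at most $s$ starts a path on $k=O(\rho)$ vertices with an extra edge from its other end to the path. The expected number of these is at most $\sum_kkd^ke^{-(1-o(1))d}=o(1)$.
\item \emph{If the component of a neighbor $y$ of $x$ in $G-x$ has at least $s$ vertices, then $\Br(x,y)$ is wide.} Indeed, the ball around $y$ in $G-x$ reaches size $s$ within $s$ steps. By Claim~\ref{cl:exp}, it then grows by a factor of at least $1+\gamma d$ per step until its size exceeds $M$.
\item \emph{One component $\Gamma$ has more than $n/2$ vertices. All other components, and all pendant trees, are trees with fewer than $s$ vertices.} It is classical \cite{JLR} that $\Gamma$ exists and that the other components have $O(L)$ vertices, so Claim~\ref{cl:exp} and (i) apply to them. A pendant tree with at least $s$ vertices would contain one with between $s$ and $\Delta s$ vertices, contradicting Claim~\ref{cl:exp}.
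\end{enumerate}
Thus $G$ consists of its core, a rooted forest $X(v)$ planted at each core vertex $v$, and the forest $F=G-\Gamma$. We call $V(F)$ and the sets $\{v\}\cup V(X(v))$ \emph{cells}. The edges between different cells are exactly the core edges.

\begin{claim}\label{cl:cell}
Whp any two distinct edges $e,e'$ of the same color lie inside one cell.
\end{claim}

\begin{proof}
We may assume that $e$ lies in $\Gamma$. Let $x\in e\setminus e'$. Since $|\Gamma|>1+\Delta s$, some branch at $x$ is wide by (ii). By Claim~\ref{cl:hub}, $e'$ blocks it, so $\dist(x,e')\le2\rho+2$. By the same claim, $x$ is not a hub. Properties (i) and (ii) then imply that $\Ball_{10\rho}(x)$ is a tree.

Let $x_0x_1\ldots x_h$ be the path in this tree with first edge $e$ and last edge $e'$. Set $i=\lceil h/2\rceil$ and $j=\lfloor h/2\rfloor$. All vertices of $\Br(x_i,x_{i-1})$ are closer to $e$ than to $e'$, and all vertices of $\Br(x_j,x_{j+1})$ are closer to $e'$ than to $e$. By Claim~\ref{cl:hub}, neither branch is wide. By (ii), both are pendant trees with fewer than $s$ vertices. If $h$ were odd, they would cover $\Gamma$. So $i=j$, both trees hang at $x_i$, and $e$ and $e'$ lie in the cell of $x_i$.
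\end{proof}

Let $\om r(H)=\om r(G)$, and identify the vertex sets by a bijection preserving $\omega_r$. By Claim~\ref{cl:cell}, the core edges of $G$ have unique colors, so they are edges of $H$. Every other edge color occurs at the vertices of a single cell. By \eqref{eq:edges}, $H$ has no further edges between cells. Since the degrees agree, each cell spans equally many edges in $G$ and $H$.

Each vertex of $X(v)$ lies in a component of $H$ with $|\Gamma|$ vertices. It is therefore connected to $v$ within its cell, and the cell spans a tree in $H$. Thus $H$ arises from $G$ by replacing each $X(v)$ with a rooted forest $X'(v)$ on the same vertices, and $F$ with a graph $F'$. By Lemma~\ref{lem:basic}, $\om r(F')=\om r(F)$.

\paragraph{Part 1.}
If $dn^{1/(c_r-1)}\to0$, then whp $G$ is a forest with no subtree on $c_r$ vertices, so it is identified. Let $d-t_r(n)\to\infty$. By Lemma~\ref{lem:dense}, we may assume that the reduction above applies.

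For fixed $k$, the expected numbers of $k$-vertex tree components and of $k$-vertex planted forests are $O(nd^{k-1}e^{-dk})$ and $O(nd^ke^{-dk})$. They tend to $0$ for $k\ge c_r$ and $k\ge b_r$ respectively. If $|X(v)|\ge b_r$, then by (iii) some trees of $X(v)$ together have between $b_r$ and $b_r+s$ vertices. So whp all $X(v)$ have fewer than $b_r$ vertices, and all components of $F$ have fewer than $c_r$ vertices. Hence $F'\cong F$. The maximum degree of $\Gamma$ tends to infinity, so Part 2 of Lemma~\ref{lem:plant} gives $\kappa^{(r)}(X'(v))=\kappa^{(r)}(X(v))$. Hence $X'(v)\cong X(v)$ for all $v$, and $H\cong G$.

\paragraph{Part 2.}
Suppose first that $nd^{c_r-1}e^{-dc_r}\to\infty$. By \eqref{eq:mean}, each tree on at most $c_r$ vertices whp occurs as a component more than any fixed number of times. So some components of $G$ form a forest not identified by $\om r$. By Lemma~\ref{lem:basic}, $G$ is not identified either.

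In the remaining range, $d=\Theta(L)$ and $\mu=nd^be^{-db}\to\infty$, where $b=b_r$. Take $X\not\cong X'$ as in the definition of $b_r$. As in \cite{VV}, a second moment argument finds a copy of $X$ planted in $\Gamma$. The expected number of planted copies is $\Theta(\mu)$, and disjoint copies are asymptotically independent. Two distinct overlapping copies, taken with their attachment vertices, form a connected graph of bounded size in which at least $b+1$ vertices have no further neighbors. The same is true of a component with fewer than $s$ vertices that contains a copy. The expected number of such graphs is $O(nd^{O(1)}e^{-(b+1)d})=o(\mu)$. By the inequalities of Chebyshev and Markov, whp some copy lies in $\Gamma$.

Replace this copy with $X'$. By Lemma~\ref{lem:plant}, $\om r$ does not change. The type of the subtree at the attachment vertex changes, and so do the types at all its ancestors. Thus the core is unchanged, and exactly one of the forests $X(v)$ changes its type. The new graph is not isomorphic to $G$. \qed

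\begin{open}\label{open}
Does the analog of Theorem~\ref{thm:threshold} hold for $r=0$? Our proof relies on the edge colors in \eqref{eq:edges}, which are not available at that level. We also leave open the exact values of $b_r$ and $c_r$, even for $r=1/2$.
\end{open}

\end{document}
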